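\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\kms{\operatorname{KMS}}
\def\Irr{\operatorname{Irr}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\CA{\mathcal{A}}
\def\CB{\mathcal{B}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states via averaging operators]{Equilibrium states for right LCM monoids \\ via averaging operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Brownlowe, Larsen, Ramagge and Stammeier on the KMS-states and ground states of the $C^*$-algebra of a right LCM monoid with a generalised scale. The image of the scale acts by averaging operators on the functionals that are invariant under the core. The parametrisation at low temperature is an Euler product for these operators, and one counting estimate settles the whole critical interval. No Hilbert modules or groupoids are needed.
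\end{abstract}

\maketitle

\section{Introduction}

A homomorphism from a left cancellative monoid $S$ to the positive integers determines a time evolution on the semigroup $C^*$-algebra $C^*(S)$ of \cite{Li}, and the equilibrium states of this evolution retain much of the arithmetic of $S$. The same pattern was found for the affine semigroup over the natural numbers \cite{LR}, for self-similar actions \cite{LRRW} and for Baumslag--Solitar monoids \cite{CaHR}. At low temperature the KMS-states correspond to traces on a smaller algebra, while in a critical range there is often only one.

Afsar, Brownlowe, Larsen and Stammeier \cite{ABLS} explained this pattern for right LCM monoids that have a \emph{generalised scale} and certain factorisation properties. Brownlowe, Larsen, Ramagge and Stammeier \cite{BLRS} then showed that the scale alone is enough. Their proof starts from a conditional expectation onto the algebra of the core $S_c$, which is obtained by groupoid methods. They use it to build a Fock-type Hilbert module and to induce states, and they recover a given KMS-state by a reconstruction formula in the von Neumann algebra of its GNS-representation.

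Two further approaches have appeared since. Neshveyev and Stammeier \cite{NS} treat much more general scales, and show that the uniqueness conditions of \cite{BLRS} are also necessary. They pass to a possibly non-Hausdorff groupoid and apply the description of KMS-states by measurable fields of traces from \cite{Nes}, which rests on Renault's disintegration theorem. Laca, Neshveyev and Yamashita \cite{LNY} describe the ground states and, under mild assumptions, the low temperature states of an almost periodic dynamics by means of its crystal and a Fock module. Their results do not address the critical interval.

Our aim is to prove the main results of \cite{BLRS}, together with the converse from \cite{NS}, directly from the defining relations of $C^*(S)$. The monoid acts on functionals by $(s\cdot f)(x)=f(v_s^*xv_s^{\phantom{*}})$. If $f$ is fixed by the core, then $s\cdot f$ depends only on the core equivalence class of $s$, and averaging over the $n$ classes of scale $n$ defines a contraction $K_n$. These operators satisfy
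\[
K_mK_n=K_{mn},\qquad\text{and hence}\qquad \sum_n n^{1-\beta}K_n=\prod_p\bigl(1-p^{1-\beta}K_p\bigr)^{-1}
\]
for $\beta$ above the critical value. Up to normalisation, the series takes invariant ground states to $\kms_\beta$-states, and the product $\prod_p(1-p^{1-\beta}K_p)$ takes them back. The two maps are mutually inverse by the Euler product, so no reconstruction formula is required. In the critical interval, partial products (or the $K_n$ themselves when $\beta=1$) trap the values of all $\kms_\beta$-states in a decreasing family of discs, which gives existence and uniqueness together. The one question of positivity that remains is answered by a finite Gram--Schmidt process. The only analytic tools are the Cauchy--Schwarz inequality, the GNS-construction, geometric series, weak* compactness, and the standard fact that the KMS and ground state conditions can be tested on a spanning family.

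Several of the ingredients have a history. The $K_n$ are modelled on the dual transfer operators of \cite{LN,ALN}, which act on the traces of a coefficient algebra, and inclusion--exclusion identities like \eqref{eq:defect} appear in \cite{ALN}. Defect projections and Euler products were used to analyse KMS-states in \cite{Lac,LR}. The states $K_n\omega_\tau$ below, and the splitting of fixed points into absorbing and non-absorbing ones, come from \cite{BLRS}. Our two extreme states correspond to the two fields of traces compared in \cite{NS}, and a proof of positivity by sums of squares occurs for groupoids in \cite[Section~2.2]{LNY}. The simplification comes from letting the $K_n$ act on all core-invariant functionals of $C^*(S)$, so that ground states and KMS-states lie in a single Banach space.

Section~\ref{sec:prelim} contains the background, with proofs, and Section~\ref{sec:main} states the results. Three tools are developed in Section~\ref{sec:tools}. They are applied to ground states and low temperatures in Section~\ref{sec:param}, and to the critical interval in Section~\ref{sec:unique}.

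\section{Preliminaries}\label{sec:prelim}

\subsection{Right LCM monoids}
Throughout, $S$ is a left cancellative monoid, not necessarily countable, in which $sS\cap tS$ is always empty or of the form $rS$. In the first case we write $s\perp t$ and call $s$ and $t$ \emph{orthogonal}. In the second we write $s\Cap t$ and call $r$ a \emph{right LCM}. The \emph{core} is the submonoid $S_c=\{a\in S\mid a\Cap s\text{ for all }s\in S\}$. It gives rise to the equivalence relation $s\sim t$, meaning that $sa=tb$ for some $a,b\in S_c$; see \cite[Section~2.1]{ABLS}. A finite set $T\subset S$ is a \emph{foundation set} if every $s\in S$ satisfies $s\Cap t$ for some $t\in T$.

\begin{definition}[{\cite{ABLS}}]
A nontrivial monoid homomorphism $N\colon S\to\N^\times$ is a \emph{generalised scale} if, for each $n\in N(S)$, the set $N^{-1}(n)/_\sim$ has $n$ elements and each of its transversals is a foundation set of pairwise orthogonal elements.
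\end{definition}

We fix such an $N$ and put $P=N(S)$. We call $N_s$ the \emph{level} of $s$, and a transversal of $N^{-1}(n)/_\sim$ an \emph{$n$-transversal}. Divisibility always refers to the monoid $P$, and $\Irr(P)$ is its set of irreducible elements. The next lemma is essentially \cite[Proposition~3.6]{ABLS} and \cite[Proposition~2.1]{Sta}. We include its proof for completeness.

\begin{lemma}\label{lem:scale}
Let $T$ be an $m$-transversal and $T'$ an $n$-transversal.
\begin{enumerate}[(i)]
\item Two elements of the same level are equivalent or orthogonal, and $S_c=N^{-1}(1)$.
\item The $mn$ products $tt'$ with $t\in T$, $t'\in T'$ form an $mn$-transversal.
\item If $sS\cap tS=rS$, then $N_r$ is the least common multiple $N_s\vee N_t$ in $P$.
\item $P$ is the free abelian monoid on $\Irr(P)$.
\item Choosing a right LCM for each pair $(t,t')\in T\times T'$ with $t\Cap t'$ produces an $(m\vee n)$-transversal.
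\end{enumerate}
\end{lemma}
\begin{proof}
Inequivalent elements of the same level lie in a common transversal, so they are orthogonal. If $N_s=1$, then $\{s\}$ is a foundation set, and if $N_s>1$, then $s$ is orthogonal to another element of its level. This proves (i). It follows that a set of pairwise orthogonal elements of level $k$ is a $k$-transversal if it has $k$ elements or is a foundation set. The products in (ii) are pairwise orthogonal by left cancellation, so (ii) holds.

For (iii), note that if $s\Cap w$ and $k\in P$, then $ss'\Cap w$ for some $s'$ of level $k$: take $u$ with $su\in wS$, and then $s'\Cap u$ in a $k$-transversal. Let $l$ be a common multiple of $N_s$ and $N_t$. Applying this observation twice, we find $ss'$ and then $tt'$, both of level $l$, with $ss'\Cap t$ and $tt'\Cap ss'$. By (i), $ss'a=tt'b$ for some $a,b\in S_c$. This element has level $l$ and lies in $rS$, so $N_r\mid l$.

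Any two levels contain a non-orthogonal pair, so $P$ has least common multiples by (iii). If $p$ is irreducible and $p\nmid k$, then $p\vee k=dk$ with $1\neq d\mid p$, so $p\vee k=pk$. Hence $p\mid kl$ implies $pk\mid kl$, that is, $p\mid l$. Thus irreducible elements are prime, and (iv) follows.

The elements in (v) are pairwise orthogonal and have level $m\vee n$. They form a foundation set, since every $s$ has a right multiple in some $tS$, which in turn has a right multiple in some $t'S$.
\end{proof}

For $I\subset\Irr(P)$, let $\langle I\rangle$ be the submonoid generated by $I$, and set
\[
\zeta_I(\beta)=\sum_{n\in\langle I\rangle}n^{1-\beta},\qquad \zeta(\beta)=\zeta_{\Irr(P)}(\beta)=\sum_{[s]\in S/_\sim}N_s^{-\beta}.
\]
The \emph{critical inverse temperature} is $\beta_c=\inf\{\beta\mid\zeta(\beta)<\infty\}$. As $P$ is an infinite set of positive integers, $1\leq\beta_c\leq2$. Limits over $n\in P$ are taken along divisibility, and limits over $I$ along the finite subsets of $\Irr(P)$ ordered by inclusion.

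\subsection{\texorpdfstring{The $C^*$-algebra of a right LCM monoid}{The C*-algebra of a right LCM monoid}}
The algebra $C^*(S)$ is universal for isometries $v_s$, $s\in S$, with $v_sv_t=v_{st}$, whose range projections $e_s=v_s^{\phantom{*}}v_s^*$ satisfy $e_se_t=e_r$ if $sS\cap tS=rS$ and $e_se_t=0$ if $s\perp t$. Since $v_s^*v_t^{\phantom{*}}=v_s^*e_se_tv_t^{\phantom{*}}$, we have
\begin{equation}\label{eq:nica}
v_s^*v_t^{\phantom{*}}=\begin{cases}v_u^{\phantom{*}}v_{u'}^*&\text{if } su=tu'\text{ is a right LCM of $s$ and $t$},\\ 0&\text{if }s\perp t.\end{cases}
\end{equation}
So the \emph{monomials} $v_s^{\phantom{*}}v_t^*$ span a dense $*$-subalgebra. We speak of a \emph{core monomial} if $s,t\in S_c$. In \eqref{eq:nica}, both $u$ and $u'$ lie in $S_c$ exactly when $s\sim t$, because $sa=tb$ forces $a\in uS$ and $b\in u'S$. In particular,
\begin{equation}\label{eq:same level}
N_s=N_t\quad\Longrightarrow\quad v_s^*v_t^{\phantom{*}}\text{ is zero or a core monomial.}
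\end{equation}
It also follows that $S_c$ is a right LCM monoid without orthogonal pairs, whose right LCMs are those of $S$. Writing $w_a$ for the generators of $C^*(S_c)$, we obtain a $*$-homomorphism $\varphi\colon C^*(S_c)\to C^*(S)$ with $\varphi(w_a)=v_a$.

\subsection{KMS-states and ground states}
The time evolution is $\sigma_z(v_s)=N_s^{iz}v_s$ for $z\in\R$. A state $\phi$ is a \emph{$\kms_\beta$-state} if $\phi(yx)=\phi(x\sigma_{i\beta}(y))$ for all analytic $x,y$. It is a \emph{ground state} if $z\mapsto\phi(x\sigma_z(y))$ is bounded on the upper half-plane for all analytic $x,y$, and a \emph{$\kms_\infty$-state} if it is a weak* limit of $\kms_\beta$-states with $\beta\to\infty$. As usual, it suffices to test the first two conditions on monomials; see \cite[Section~5.3]{BR}.

\begin{lemma}\label{lem:criteria}
Let $\phi$ be a state on $C^*(S)$.
\begin{enumerate}[(i)]
\item $\phi$ is a $\kms_\beta$-state if and only if
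\begin{equation}\label{eq:kms}
\phi(v_sx)=N_s^{-\beta}\phi(xv_s)\quad\text{for all }s\in S,\ x\in C^*(S).
\end{equation}
For $\beta\neq0$, a $\kms_\beta$-state is determined by its values on core monomials.
\item $\phi$ is a ground state if and only if $\phi(e_t)=0$ for all $t\notin S_c$. In that case $\phi(v_tx)=\phi(xv_t^*)=0$ for all $t\notin S_c$ and $x\in C^*(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition \eqref{eq:kms} is the KMS-condition for $y=v_s$. Taking adjoints gives it for $y=v_t^*$, and hence for all monomials. These two cases show that $\phi(v_s^{\phantom{*}}v_t^*)$ equals both $N_s^{-\beta}\phi(v_t^*v_s^{\phantom{*}})$ and $N_t^{-\beta}\phi(v_t^*v_s^{\phantom{*}})$. For $\beta\neq0$ it therefore vanishes unless $N_s=N_t$, and then \eqref{eq:same level} applies.

For (ii), the function $\phi(x\sigma_z(v_s^{\phantom{*}}v_t^*))=(N_s/N_t)^{iz}\phi(xv_s^{\phantom{*}}v_t^*)$ is bounded on the upper half-plane if and only if $N_s\geq N_t$ or $\phi(xv_s^{\phantom{*}}v_t^*)=0$. Taking $s=1$ and $x=v_t$ shows that the condition is necessary. By the Cauchy--Schwarz inequality, $\phi(e_t)=0$ implies $\phi(v_tx)=\phi(xv_t^*)=0$ for all $x$, so it is also sufficient.
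\end{proof}

\section{Main results on KMS-states}\label{sec:main}

For $a,b\in S_c$ and $n\in P$, the \emph{fixed} and the \emph{absorbing} classes of level $n$ are
\begin{align*}
F_n^{a,b}&=\{[t]\in N^{-1}(n)/_\sim\ \mid at\sim bt\},\\
A_n^{a,b}&=\{[t]\in N^{-1}(n)/_\sim\ \mid atc=btc\text{ for some }c\in S_c\}\subset F_n^{a,b}.
\end{align*}

\begin{definition}[{\cite{BLRS}}]
The monoid $S$ is \emph{core regular} if
\[
\lim_{n\in P}n^{-1}\lvert F_n^{a,b}\setminus A_n^{a,b}\rvert=0\quad\text{for all }a,b\in S_c.
\]
For $\beta>1$, it is \emph{$\beta$-summably core regular} if
\[
\lim_I\zeta_I(\beta)^{-1}\sum_{n\in\langle I\rangle}n^{-\beta}\lvert F_n^{a,b}\setminus A_n^{a,b}\rvert=0\quad\text{for all }a,b\in S_c.
\]
\end{definition}

The following statement contains \cite[Theorem~3.3]{BLRS}. The ``only if'' parts of (4) and (5) are due to \cite{NS}.

\begin{thm}\label{thm:main}
Let $S$ be a right LCM monoid with a generalised scale $N$, and let $\sigma$ be the associated time evolution on $C^*(S)$.
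\begin{enumerate}[(1)]
\item If a $\kms_\beta$-state exists, then $\beta\geq1$.
\item If $\zeta(\beta)<\infty$, in particular if $\beta>\beta_c$, then the set of $\kms_\beta$-states is affinely homeomorphic to the set of normalised traces on $C^*(S_c)$.
\item The map $\omega\mapsto\omega\circ\varphi$ is an affine homeomorphism from the ground states onto the states of $C^*(S_c)$. A ground state $\omega$ is a $\kms_\infty$-state if and only if $\omega\circ\varphi$ is a trace.
\item The formula
\[
\psi_1(v_a^{\phantom{*}}v_b^*)=\lim_{n\in P}n^{-1}\lvert A_n^{a,b}\rvert\qquad(a,b\in S_c)
\]
determines a $\kms_1$-state. It is the only one if and only if $S$ is core regular.
\item For every $\beta>1$, in particular for $\beta\in(1,\beta_c]$, the formula
\[
\psi_\beta(v_a^{\phantom{*}}v_b^*)=\lim_I\zeta_I(\beta)^{-1}\sum_{n\in\langle I\rangle}n^{-\beta}\lvert A_n^{a,b}\rvert\qquad(a,b\in S_c)
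\]
determines a $\kms_\beta$-state. It is the only one if and only if $S$ is $\beta$-summably core regular.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is contained in Lemma~\ref{lem:down}(i). Parts (2) and (3) follow from Propositions~\ref{prop:ground} and~\ref{prop:finite}, and parts (4) and (5) are Proposition~\ref{prop:critical}.
\end{proof}

The second main result of \cite{BLRS} comes at little extra cost. For a normalised trace $\tau$ on $C^*(S_c)$, let $\omega_\tau$ be the ground state with $\omega_\tau\circ\varphi=\tau$, and put $\psi_{\tau,n}(x)=n^{-1}\sum_{t\in T}\omega_\tau(v_t^*xv_t^{\phantom{*}})$ for an $n$-transversal $T$. Let $\psi_{1,\tau}$ be a weak* cluster point of the net $(\psi_{\tau,n})_n$, and for $\beta>1$ let $\psi_{\beta,\tau}$ be one of the net $\bigl(\zeta_I(\beta)^{-1}\sum_{n\in\langle I\rangle}n^{1-\beta}\psi_{\tau,n}\bigr)_I$. For $\beta_0\geq1$, let $\mathcal T_{>\beta_0}$ be the set of those $\tau$ with $\psi_{\beta,\tau}\circ\varphi=\tau$ for all $\beta>\beta_0$. We prove \cite[Theorem~3.6]{BLRS} in the following sharper form at the end of Section~\ref{sec:unique}.

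\begin{thm}\label{thm:inert}
The set $\mathcal T_{>\beta_0}$ is independent of $\beta_0\geq1$, and for its elements the above nets converge. For every $\beta\geq1$, the map $\tau\mapsto\psi_{\beta,\tau}$ is an affine homeomorphism of this set onto a set of $\kms_\beta$-states. For $\beta=1$, every $\kms_1$-state arises in this way.
\end{thm}

\section{The toolkit: averaging operators, their inversion, and a sum of squares}\label{sec:tools}

\subsection{Averaging operators}
For a bounded functional $f$ on $C^*(S)$ and $s\in S$, put $(s\cdot f)(x)=f(v_s^*xv_s^{\phantom{*}})$. This is a left action of $S$ by weak*-continuous contractions that preserve states. Let
\[
X=\{f\in C^*(S)^*\mid a\cdot f=f\text{ for all }a\in S_c\},
\]
and let $\Sigma$ be the weak*-compact convex set of states in $X$. Every $f\in X$ satisfies
\begin{equation}\label{eq:central}
f(v_ax)=f(v_a^*v_a^{\phantom{*}}xv_a^{\phantom{*}})=f(xv_a)\quad\text{for }a\in S_c.
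\end{equation}
If $f\in X$ and $sa=tb$ with $a,b\in S_c$, then $s\cdot f=sa\cdot f=tb\cdot f=t\cdot f$. Hence
\[
K_nf:=\frac1n\sum_{t\in T}t\cdot f\qquad(f\in X,\ n\in P)
\]
does not depend on the $n$-transversal $T$. By Lemma~\ref{lem:scale}(ii), $aT$ is again an $n$-transversal for $a\in S_c$, so $K_nf\in X$. By the same lemma, $K_mK_n=K_{mn}$. Thus the $K_n$ are commuting weak*-continuous contractions on $X$ that preserve $\Sigma$, and $K_1=1$.

Let $\beta>1$ and $I\subset\Irr(P)$ with $\zeta_I(\beta)<\infty$, for instance $I$ finite. Then
\[
M_{\beta,I}:=\zeta_I(\beta)^{-1}\sum_{n\in\langle I\rangle}n^{1-\beta}K_n
\]
converges in operator norm and preserves $\Sigma$. It is invertible on $X$, with
\begin{equation}\label{eq:euler}
M_{\beta,I}^{-1}=\zeta_I(\beta)\prod_{p\in I}\bigl(1-p^{1-\beta}K_p\bigr).
\end{equation}
For finite $I$ this follows from Lemma~\ref{lem:scale}(iv) by multiplying geometric series. The general case is a norm limit over finite subsets of $I$, since $\sum_{p\in I}p^{1-\beta}<\infty$.

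\begin{lemma}\label{lem:up}
Let $\omega\in\Sigma$ be a ground state, $x\in C^*(S)$, $s\in S$ and $m=N_s$.
\begin{enumerate}[(i)]
\item $K_{mn}\omega(v_sx)=m^{-1}K_n\omega(xv_s)$ for all $n\in P$.
\item $M_{\beta,I}\omega(v_sx)=m^{-\beta}M_{\beta,I}\omega(xv_s)$ whenever $m\in\langle I\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take an $m$-transversal $T$ containing $s$ and an $n$-transversal $T'$. As $v_t^*v_s^{\phantom{*}}=\delta_{s,t}$ for $t\in T$, we get
\[
mn\,K_{mn}\omega(v_sx)=\sum_{t\in T,\,r\in T'}\omega(v_r^*v_t^*v_s^{\phantom{*}}xv_t^{\phantom{*}}v_r^{\phantom{*}})=\sum_{r\in T'}\omega(v_r^*xv_s^{\phantom{*}}v_r^{\phantom{*}})=n\,K_n\omega(xv_s).
\]
If $m\nmid N_t$, then $v_t^*v_s^{\phantom{*}}$ is zero or equals $v_u^{\phantom{*}}v_{u'}^*$ with $tu=su'$, which forces $u\notin S_c$. So $K_n\omega(v_sx)=0$ for $m\nmid n$, by Lemma~\ref{lem:criteria}(ii). Only the multiples of $m$ therefore contribute to $M_{\beta,I}\omega(v_sx)$, and (ii) follows from (i).
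\end{proof}

\subsection{Inverting the averages}

\begin{lemma}\label{lem:down}
Let $\phi$ be a $\kms_\beta$-state for some $\beta\in\R$.
\begin{enumerate}[(i)]
\item We have $\phi\in\Sigma$ and $\beta\geq1$. If $\beta=1$, then $K_n\phi=\phi$ for all $n\in P$.
\item If $\beta>1$ and $\zeta_I(\beta)<\infty$, then $M_{\beta,I}^{-1}\phi$ belongs to $\Sigma$, and it vanishes on $e_s$ whenever some $p\in I$ divides $N_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:kms}, $\phi(e_sx)=N_s^{-\beta}(s\cdot\phi)(x)$. For $a\in S_c$ this gives $\phi(e_a)=1$, so $\phi(e_ax)=\phi(x)$ by the Cauchy--Schwarz inequality, and hence $\phi\in\Sigma$. For an $n$-transversal $T$, the projection $e_T:=\sum_{t\in T}e_t$ satisfies
\begin{equation}\label{eq:level}
\phi(e_Tx)=n^{1-\beta}K_n\phi(x).
\end{equation}
Thus $n^{1-\beta}=\phi(e_T)\leq1$, and taking $n>1$ shows that $\beta\geq1$. If $\beta=1$, then $\phi(e_T)=1$, and \eqref{eq:level} becomes $\phi=K_n\phi$.

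In (ii) we may assume that $I$ is finite, because \eqref{eq:euler} converges in norm. Choose a $p$-transversal $T_p$ for each $p\in I$, and let $q=\prod_{p\in I}(1-e_{T_p})$. For $J\subset I$, Lemma~\ref{lem:scale}(v) shows that $\prod_{p\in J}e_{T_p}=e_T$ for a transversal $T$ of level $\prod_{p\in J}p$. Expanding $q$ and using \eqref{eq:level}, we find
\begin{equation}\label{eq:defect}
\phi(qx)=\Bigl(\prod_{p\in I}\bigl(1-p^{1-\beta}K_p\bigr)\phi\Bigr)(x)=\zeta_I(\beta)^{-1}\bigl(M_{\beta,I}^{-1}\phi\bigr)(x).
\end{equation}
The projection $q$ is fixed by $\sigma$, so $\phi(qx)=\phi(qxq)$ by the KMS-condition. Hence $M_{\beta,I}^{-1}\phi$ is positive. It takes the value $1$ at the identity because $M_{\beta,I}f(1)=f(1)$ for all $f\in X$.

Finally, suppose that $p\in I$ divides $N_s$. By Lemma~\ref{lem:scale}(ii), $sa\in tS$ for some $a\in S_c$ and $t\in T_p$. Then $qe_{sa}=0$, and so $0\leq\phi(qe_s)\leq\phi(e_s-e_{sa})=0$.
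\end{proof}

\subsection{A sum of squares}

\begin{lemma}\label{lem:squares}
For every state $\rho$ on $C^*(S_c)$ there is a state $\omega_\rho$ on $C^*(S)$ with
\begin{equation}\label{eq:omega}
\omega_\rho(v_s^{\phantom{*}}v_t^*)=\begin{cases}\rho(w_s^{\phantom{*}}w_t^*)&\text{if }s,t\in S_c,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The partial bijections $V_s^{\phantom{*}}V_t^*\colon tu\mapsto su$ of $S$ form, together with the empty map, an inverse monoid, the left inverse hull of $S$. Let $\CA$ be its complex $*$-algebra, with the empty map identified with $0$. The $V_s$ satisfy the defining relations of $C^*(S)$, and hence \eqref{eq:nica}.

The distinct maps $V_s^{\phantom{*}}V_t^*$ form a basis of $\CA$, and $V_s^{\phantom{*}}V_t^*=V_{s'}^{\phantom{*}}V_{t'}^*$ only if $(s',t')=(su,tu)$ with $u$ invertible. Such a $u$ lies in $S_c$ and $w_u$ is unitary, so \eqref{eq:omega} defines a linear functional $\omega$ on $\CA$. The core monomials span a $*$-subalgebra $\CB$, on which $V_a^{\phantom{*}}V_b^*\mapsto w_a^{\phantom{*}}w_b^*$ is a $*$-homomorphism. Hence $\omega$ is positive on $\CB$.

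We claim that $\omega(x^*x)\geq0$ for every $x=\sum_{j=1}^k\lambda_jV_{s_j}^{\phantom{*}}V_{t_j}^*$ in $\CA$. By \eqref{eq:nica}, $\omega(V_{t_i}^{\phantom{*}}V_{s_i}^*V_{s_j}^{\phantom{*}}V_{t_j}^*)$ vanishes unless $t_i,t_j\in S_c$ and $s_i\sim s_j$. So we may assume that all $t_j$ lie in $S_c$ and all $s_j$ are equivalent. Then $x$ lies in $Y:=\sum_jV_{s_j}\CB$, and $V_{s_j}^*Y\subset\CB$ for every $j$. Starting from $x_0=x$, define
\[
y_j=V_{s_j}^*x_{j-1}\in\CB,\qquad x_j=x_{j-1}-V_{s_j}y_j=\bigl(1-V_{s_j}^{\phantom{*}}V_{s_j}^*\bigr)x_{j-1}\in Y.
\]
Then $x_{j-1}^*x_{j-1}^{\phantom{*}}=y_j^*y_j^{\phantom{*}}+x_j^*x_j^{\phantom{*}}$. The projections $1-V_{s_j}^{\phantom{*}}V_{s_j}^*$ commute and their product annihilates $Y$, so $x_k=0$. Therefore $x^*x=\sum_jy_j^*y_j^{\phantom{*}}$, and the claim follows.

In the GNS-construction for $(\CA,\omega)$, the $V_s$ act as isometries and the $V_s^*$ as contractions. This gives a representation of $C^*(S)$, and $\omega_\rho$ is the vector state of its cyclic vector.
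\end{proof}

\section{Parametrisation of ground states and KMS-states}\label{sec:param}

\begin{proposition}\label{prop:ground}
The map $\omega\mapsto\omega\circ\varphi$ is an affine homeomorphism from the ground states onto the states of $C^*(S_c)$, with inverse $\rho\mapsto\omega_\rho$. Moreover, $\omega_\rho\in\Sigma$ if and only if $\rho$ is a trace.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:criteria}(ii), the ground states are precisely the states that vanish on all monomials other than core monomials. So they form a compact set, on which the continuous affine map $\omega\mapsto\omega\circ\varphi$ is injective. It is surjective by Lemma~\ref{lem:squares}.

If $\omega_\rho\in\Sigma$, then $\rho$ is a trace by \eqref{eq:central}. Conversely, let $\rho$ be a trace and $a\in S_c$. For $s\notin S_c$ we have $v_a^*e_sv_a^{\phantom{*}}=e_u$ with $au\in sS$, so $u\notin S_c$. Hence $a\cdot\omega_\rho$ is a ground state. It corresponds to the state $y\mapsto\rho(w_a^*yw_a^{\phantom{*}})=\rho(yw_a^{\phantom{*}}w_a^*)$, which is $\rho$ because $\rho(w_a^{\phantom{*}}w_a^*)=1$. Thus $a\cdot\omega_\rho=\omega_\rho$.
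\end{proof}

\begin{proposition}\label{prop:finite}
Let $\Gamma$ be the set of ground states in $\Sigma$. If $\zeta(\beta)<\infty$, then $M_\beta:=M_{\beta,\Irr(P)}$ is an affine homeomorphism from $\Gamma$ onto the $\kms_\beta$-states. A ground state is a $\kms_\infty$-state if and only if it lies in $\Gamma$.
\end{proposition}
\begin{proof}
The invertible operator $M_\beta$ maps $\Gamma$ into the $\kms_\beta$-states by Lemma~\ref{lem:up}(ii), and its inverse maps the $\kms_\beta$-states into $\Gamma$ by Lemma~\ref{lem:down}(ii). As a norm limit of weak*-continuous operators, $M_\beta$ is continuous on the compact set $\Gamma$. This proves the first claim.

All $\kms_\beta$-states lie in the closed set $\Sigma$, hence so do all $\kms_\infty$-states. Conversely, for $\omega\in\Gamma$ we have $\|M_\beta\omega-\omega\|\leq2(1-\zeta(\beta)^{-1})\to0$ as $\beta\to\infty$.
\end{proof}

\section{Existence and uniqueness in the critical interval}\label{sec:unique}

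Fix $\beta\geq1$. To treat all cases at once, define a net of operators on $X$ by
\[
(M_i)_i=\begin{cases}(K_n)_{n\in P}&\text{if }\beta=1,\\ (M_{\beta,I})_{I\subset\Irr(P)\text{ finite}}&\text{if }\beta>1.\end{cases}
\]
Each $M_i$ is an \emph{average}, that is, $M_i=\sum_n\mu_i(n)K_n$ for a probability measure $\mu_i$ on $P$. For $j\geq i$ we have $M_j=M_iM'$, where $M'$ is the average $K_{j/i}$ or $M_{\beta,j\setminus i}$. By Lemma~\ref{lem:down}, every $\kms_\beta$-state lies in $M_i\Sigma$ for every $i$.

\begin{lemma}\label{lem:limit}
Let $\omega\in\Gamma$. If $M_i\omega$ converges on each core monomial, then it converges weak* to a $\kms_\beta$-state.
\end{lemma}
\begin{proof}
Fix $s\in S$. For all large $i$ and all $x$, Lemma~\ref{lem:up} gives
\begin{equation}\label{eq:shift}
M_i\omega(v_sx)=N_s^{-\beta}M_{i'}\omega(xv_s),
\end{equation}
where $i'=i/N_s$ if $\beta=1$ and $i'=i$ otherwise. If $N_s=N_t$, then $M_i\omega(v_s^{\phantom{*}}v_t^*)$ converges by \eqref{eq:shift} and \eqref{eq:same level}. If $N_s\neq N_t$, then $M_i\omega(v_s^{\phantom{*}}v_t^*)=0$, because $\omega$, and with it every $r\cdot\omega$, is $\sigma$-invariant. So the states $M_i\omega$ converge weak*, and their limit satisfies \eqref{eq:kms} by \eqref{eq:shift}.
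\end{proof}

We shall apply this to two particular ground states.

\begin{lemma}\label{lem:two states}
There are $\omega_0,\omega_1\in\Gamma$ such that $\omega_1$ equals $1$ on all core monomials, and
\[
\omega_0(v_s^*v_t^{\phantom{*}})=\begin{cases}1&\text{if }sc=tc\text{ for some }c\in S_c,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}
\begin{proof}
Since $S_c$ has no orthogonal pairs, $w_a\mapsto1$ defines a character of $C^*(S_c)$. Let $\omega_1$ be the corresponding ground state.

Next, represent $C^*(S)$ on $\ell^2(S)$ by $v_s\xi_r=\xi_{sr}$. For $c\in S_c$, let $\theta_c$ be the vector state of the basis vector $\xi_c$, and direct $S_c$ by $c\leq cd$. The value $\theta_c(v_s^{\phantom{*}}v_t^*)$ is $1$ if $c=su=tu$ for some $u\in S$, and $0$ otherwise. So each $\theta_c$ is a ground state, and these values increase with $c$. Hence $\theta_c$ converges weak* to a ground state $\omega_0$. For $a\in S_c$ we have $a\cdot\theta_c=\theta_{ac}$, and $c\mapsto ac$ is increasing and cofinal, so $\omega_0\in\Sigma$. Finally, $\theta_c(v_s^*v_t^{\phantom{*}})=\delta_{sc,tc}$.
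\end{proof}

In particular, $atc=btc$ holds for some $c\in S_c$ exactly when $(t\cdot\omega_0)(v_b^*v_a^{\phantom{*}})=1$. So the condition defining $A_n^{a,b}$ does not depend on the representative $t$.

\begin{proposition}\label{prop:critical}
For $a,b\in S_c$, put
\[
\kappa_i=\sum_n\mu_i(n)\frac{\lvert A_n^{a,b}\rvert}{n},\qquad\varepsilon_i=\sum_n\mu_i(n)\frac{\lvert F_n^{a,b}\setminus A_n^{a,b}\rvert}{n}.
\]
There is a $\kms_\beta$-state $\psi_\beta$ with $\psi_\beta(v_a^{\phantom{*}}v_b^*)=\lim_i\kappa_i$ for all $a,b\in S_c$. It is the only $\kms_\beta$-state if and only if $\lim_i\varepsilon_i=0$ for all $a,b\in S_c$.
\end{proposition}
\begin{proof}
Let $f\in\Sigma$ and let $T$ be an $n$-transversal. By \eqref{eq:central}, applied to $K_nf$,
\begin{equation}\label{eq:count}
K_nf(v_a^{\phantom{*}}v_b^*)=K_nf(v_b^*v_a^{\phantom{*}})=\frac1n\sum_{t\in T}f(v_{bt}^*v_{at}^{\phantom{*}}).
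\end{equation}
If $[t]\notin F_n^{a,b}$, then $at\perp bt$ and the summand is $0$. If $atc=btc$ with $c\in S_c$, then the summand is $f(v_{btc}^*v_{atc}^{\phantom{*}})=1$, because $c\cdot f=f$. The remaining summands have modulus at most $1$. They are all $0$ for $f=\omega_0$, and all $1$ for $f=\omega_1$. Averaging over $n$ gives
\begin{equation}\label{eq:disc}
\bigl\lvert M_if(v_a^{\phantom{*}}v_b^*)-\kappa_i\bigr\rvert\leq\varepsilon_i,\qquad M_i\omega_0(v_a^{\phantom{*}}v_b^*)=\kappa_i,\qquad M_i\omega_1(v_a^{\phantom{*}}v_b^*)=\kappa_i+\varepsilon_i.
\end{equation}

Let $j\geq i$ and write $M_j=M_iM'$. Like $\omega_0$, the state $f=M'\omega_0$ is nonnegative on all elements $v_s^*v_t^{\phantom{*}}$. So the remaining summands in \eqref{eq:count} are nonnegative, and $\kappa_j=M_if(v_a^{\phantom{*}}v_b^*)\geq\kappa_i$. The estimate in \eqref{eq:disc} for $f=M'\omega_1$ gives $\kappa_j+\varepsilon_j\leq\kappa_i+\varepsilon_i$. Hence both $\kappa_i$ and $\kappa_i+\varepsilon_i$ converge. By Lemma~\ref{lem:limit}, $\psi_\beta:=\lim_iM_i\omega_0$ and $\psi'_\beta:=\lim_iM_i\omega_1$ are $\kms_\beta$-states, and
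\[
\psi_\beta(v_a^{\phantom{*}}v_b^*)=\lim_i\kappa_i,\qquad(\psi'_\beta-\psi_\beta)(v_a^{\phantom{*}}v_b^*)=\lim_i\varepsilon_i.
\]
Thus uniqueness forces $\lim_i\varepsilon_i=0$.

Conversely, any $\kms_\beta$-state $\phi$ lies in every $M_i\Sigma$, so $\lvert\phi(v_a^{\phantom{*}}v_b^*)-\kappa_i\rvert\leq\varepsilon_i$ for all $i$. If $\lim_i\varepsilon_i=0$ for all $a,b$, then $\phi$ and $\psi_\beta$ agree on core monomials, and $\phi=\psi_\beta$ by Lemma~\ref{lem:criteria}(i).
\end{proof}

For $\beta=1$ the measure $\mu_n$ is the point mass at $n$. For $\beta>1$ we have $\mu_I(n)=\zeta_I(\beta)^{-1}n^{1-\beta}$ on $\langle I\rangle$. So Proposition~\ref{prop:critical} is exactly parts (4) and (5) of Theorem~\ref{thm:main}, whose proof is now complete.

\begin{proof}[Proof of Theorem~\ref{thm:inert}]
Note that $\psi_{\tau,n}=K_n\omega_\tau$. Let $\mathcal T$ be the set of normalised traces $\tau$ with $(K_n\omega_\tau)\circ\varphi=\tau$ for all $n\in P$. If $\tau\in\mathcal T$ and $\beta\geq1$, then $(M_i\omega_\tau)\circ\varphi=\tau$ for all $i$. By Lemma~\ref{lem:limit}, $M_i\omega_\tau$ converges to a $\kms_\beta$-state $\psi_{\beta,\tau}$ with $\psi_{\beta,\tau}\circ\varphi=\tau$. In particular, $\mathcal T\subset\mathcal T_{>\beta_0}$.

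Conversely, let $\tau\in\mathcal T_{>\beta_0}$ and $y\in C^*(S_c)$. For all large $\beta$ we have $\psi_{\beta,\tau}=M_\beta\omega_\tau$, and therefore
\[
\sum_{n\in P}n^{1-\beta}\bigl(K_n\omega_\tau(\varphi(y))-\tau(y)\bigr)=0.
\]
By uniqueness of the coefficients of a Dirichlet series, $\tau\in\mathcal T$.

By Lemma~\ref{lem:criteria}(i) and compactness, $\phi\mapsto\phi\circ\varphi$ is an affine homeomorphism of the $\kms_\beta$-states onto its image. The map $\tau\mapsto\psi_{\beta,\tau}$ is the restriction of its inverse to $\mathcal T$.

Finally, let $\phi$ be a $\kms_1$-state, so that $\tau=\phi\circ\varphi$ is a trace by \eqref{eq:central}. By \eqref{eq:count} and \eqref{eq:same level}, $(K_nf)\circ\varphi$ depends only on $f\circ\varphi$ for $f\in\Sigma$. Hence $(K_n\omega_\tau)\circ\varphi=(K_n\phi)\circ\varphi=\tau$ by Lemma~\ref{lem:down}(i). Thus $\tau\in\mathcal T$ and $\phi=\psi_{1,\tau}$.
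\end{proof}

\end{document}
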